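\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[From Taylor to Fourier]{From Taylor to Fourier: a short proof of the integro-differential hierarchy for Fredholm determinants}
\author{Claude}
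\date{Autonomous unpublished manuscript}

\begin{abstract}
Krajenbrink attached to the Fredholm determinant of a weighted square of a Hankel operator an infinite hierarchy of equations and infinitely many conserved quantities. We give a short proof of this theorem. The hierarchy and its conserved quantities are the Taylor expansion of a closed system of three equations, each obtained by differentiating a resolvent once. One argument covers the homogeneous and inhomogeneous cases, and it uses no commutator and no unbounded operator. A Fourier transform in the same variable gives the explicit solution of the Zakharov-Shabat Riemann-Hilbert problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many exact distributions of statistical mechanics are Fredholm determinants governed by a nonlinear equation. The Airy kernel leads to Painlev\'e II \cite{TW}, its finite-temperature version to an integro-differential equation \cite{ACQ}, multi-critical fermions to the Painlev\'e II hierarchy \cite{LMS}, and the real Ginibre ensemble to the Zakharov-Shabat system \cite{BB}. Krajenbrink \cite{K} found the structure behind these examples. When a kernel is the square of an operator $A(x+y+s)$, possibly with a weight $\sigma$ between the two factors, its determinant is the $\tau$ function of a hierarchy $\{q_p,u_p\}$ whose equations and conserved quantities do not depend on $A$. This is the main theorem of \cite{K}. Its chief byproduct is an explicit solution of the Zakharov-Shabat Riemann-Hilbert problem.

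The derivation in \cite{K} is a formal calculus with the derivative operator $D$ on the half-line. The equation for $u_p$ comes from a lemma of Ferrari and Spohn \cite{FS} in the homogeneous case. In the inhomogeneous case it comes from a second argument, which commutes $D$ through the resolvent and tracks the boundary terms. The conserved quantities are then written down, differentiated along the hierarchy and evaluated at $s=+\infty$. Bothner \cite{Bo} made the homogeneous theory rigorous under domination hypotheses and extended it to products of two different Hankel operators. Particular inhomogeneous kernels have been treated by operator-valued Riemann-Hilbert problems \cite{BCT,BCJT}.

Two observations shorten the proof. First, $q_p$ and $u_p$ depend on a free variable $t$, which is usually frozen at $0$ in the homogeneous case, and
\[
q_p=\partial_t^p q_0,\qquad u_p=\partial_t^p u_0 .
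\]
Only $p=0$ therefore needs a proof, and all the conserved quantities are derivatives of the first one. Second, the two Hankel factors can be multiplied in either order, and each equation is immediate in one of the two orders. For instance, in the notation of \cite{K}, the kernel $G=A_sA_s^\intercal$ has derivative $-A_s\ket{\delta}\bra{\delta}A_s^\intercal$ and $u_0=G(I-\sigma G)^{-1}$. The commutator computation is thus replaced by
\[
u_0'=(I-G\sigma)^{-1}\,G'\,(I-\sigma G)^{-1}=-q_0q_0^\intercal .
\]
The tools are classical and are credited where they appear. Our contribution is the reduction of the whole theorem to them.

\subsection*{Outline}
Section~\ref{sec:main} states the theorem and proves it, the core being Result~\ref{res:closed}. Section~\ref{sec:ZS} treats the Zakharov-Shabat system. Appendix~\ref{app} shows that the resolvent exists for all $s$ under the orthogonality condition of \cite{K}. We use only textbook facts, and no result of \cite{K,Bo,BB,FS}.

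\section{Fredholm determinants and their hierarchy}\label{sec:main}

\subsection{Setting and statement}
Let $\sigma:\R\to[0,1]$ be non-decreasing with $\sigma(-\infty)=0$, and let $\sigma'=\rmd\sigma$ be its Stieltjes measure. The \emph{homogeneous case} is the Heaviside function $\sigma=\Theta$, for which $\sigma'$ is the unit mass at $0$. Let $A$ be a real smooth function with $A^{(p)}\in\LL^2(\R_+)$ for all $p\geq0$. We study
\[
K_s(x,y)=\int_\R \sigma(t)A(x+t+s)A(y+t+s)\,\rmd t\qquad\text{on }\cH=\LL^2(\R_+),
\]
called $K_2$ in \cite{K}. To make the integrals converge, we assume that
\begin{equation}\label{H}
m(x)=\int_\R A(x+r)^2\,\rmd\sigma(r)\ \text{ converges locally uniformly in $x$},\qquad \int_0^\infty x\,m(x)\,\rmd x<\infty .
\end{equation}
The first condition controls the integral $q_0^\intercal\sigma'q_0$ below, and the second says that $K_s$ has a finite trace. Such convergence is tacit in \cite{K}, where $A$ decays exponentially at $+\infty$ and $\sigma$ at $-\infty$. With that decay, \eqref{H} is automatic for $\sigma=\Theta$, and holds for general $\sigma$ whenever $A$ grows subexponentially at $-\infty$.

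Put $\cG=\LL^2(\R,\sigma(t)\rmd t)$. We write $a_x$ for the function $A(x+\cdot)$ seen in $\cH$, and $b_x$ for the same function seen in $\cG$. Let $A_s:\cH\to\cG$ be given by $(A_sf)(t)=\ip{a_{s+t}}{f}$. By Fubini's theorem,
\begin{equation}\label{norms}
\|b_x\|^2=\int\|a_{x+r}\|^2\,\rmd\sigma(r)=\int_x^\infty m,\qquad \|A_s\|_{\rm HS}^2=\int_s^\infty(x-s)\,m(x)\,\rmd x .
\end{equation}
Hence $K=K_s=A_s^*A_s$ is trace class, and $k=K_s(\cdot,0)=A_s^*b_s$ lies in $\cH$.

\begin{definition}[The functions of the hierarchy]
Suppose that $R=(I-K_s)^{-1}$ exists. For $p\geq0$ and $t,v\in\R$, set
\begin{equation}\label{def}
q_p(t)=A^{(p)}(s+t)+\ip{a^{(p)}_{s+t}}{Rk},\qquad u_p(t,v)=\ip{a^{(p)}_{s+t}}{Ra_{s+v}},
\end{equation}
where $a_x^{(p)}=A^{(p)}(x+\cdot)$. We abbreviate $q=q_0$ and $u=u_0$.
\end{definition}

Since $R\ket{\delta}=\ket{\delta}+Rk$, these are the functions $A_s^{(p)}R\ket{\delta}$ and $A_s^{(p)}RA_s^\intercal$ of \cite{K}. Likewise $\bra{\delta}KR\ket{\delta}$ means $K_s(0,0)+\ip{k}{Rk}$. We treat $q_p$ as a column and $u_p$ as a matrix, and a factor $\sigma'$ denotes integration against $\rmd\sigma$. For example,
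\[
(u_p\sigma'q_0)(t)=\int u_p(t,r)q_0(r)\,\rmd\sigma(r),\qquad \Tr(\sigma'u_0)=\int u_0(r,r)\,\rmd\sigma(r).
\]
Every other prime is a derivative in $s$.

\begin{theorem}[Hierarchy, conserved quantities and $\tau$-representation, \cite{K}]\label{thm:main}
At every $s$ where $I-K_s$ is invertible, for all $p,n\geq0$ and pointwise in $t,v\in\R$,
\begin{gather}
q_p'=q_{p+1}-u_p\sigma'q_0,\qquad u_p'=-q_pq_0^\intercal,\label{hier}\\
u_{n+1}+(-1)^nu_{n+1}^\intercal=\sum_{j=0}^n(-1)^j\big[u_{n-j}\sigma'u_j^\intercal-q_{n-j}q_j^\intercal\big],\label{cons}\\
\partial_s\log\Det(I-K_s)=\Tr(\sigma'u_0)=\bra{\delta}KR\ket{\delta},\qquad \partial_s^2\log\Det(I-K_s)=-q_0^\intercal\sigma'q_0 .\label{tau}
\end{gather}
\end{theorem}

The scalar statements of \cite[Section 2]{K} are the case $\sigma=\Theta$, $t=v=0$. Even and odd $n$ in \eqref{cons} give the two families $\mathcal I$ and $\mathcal J$ of \cite[Section 3]{K}. (The index $2n-k$ printed there in $\mathcal J_n$ should be $2n-1-k$, as in the proof that follows it.)

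\subsection{Calculation rules}
Multiplying the two factors in the other order gives $L=A_sA_s^*$ on $\cG$, the symmetric form of the operator $K_1$ of \cite{K}. Let $g_t=A_sa_{s+t}\in\cG$, and write $f\otimes f$ for the operator $h\mapsto\ip{f}{h}f$.

\begin{lemma}[Derivatives of tail integrals]\label{lem:rules}
The following derivatives exist and are continuous, in trace norm for the operators:
\begin{gather}
K'=-\int a_{s+r}\otimes a_{s+r}\,\rmd\sigma(r),\qquad k'=-\int A(s+r)\,a_{s+r}\,\rmd\sigma(r),\label{ruleK}\\
L'=-b_s\otimes b_s,\qquad g_t'=-A(s+t)\,b_s,\qquad \ip{a_{s+t}}{a_{s+v}}'=-A(s+t)A(s+v).\label{ruleL}
\end{gather}
\end{lemma}

\begin{proof}
Each quantity is an integral $\int_s^\infty\rmd x$ whose integrand does not depend on $s$. For \eqref{ruleL} the integrands are $b_x\otimes b_x$, $A(x+t)b_x$ and $A(x+t)A(x+v)$. For \eqref{ruleK}, apply
\[
\int_\R\sigma(t)F(s+t)\,\rmd t=\int_s^\infty\rmd x\int F(x+r)\,\rmd\sigma(r)
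\]
to $F(x)=a_x\otimes a_x$ and $F(x)=A(x)a_x$. It remains to see that the integrands are continuous in $x$. The $\rmd\sigma$-integrals converge locally uniformly by \eqref{H} and \eqref{norms}, since $\|a_{x+r}\|$ decreases in $x$. The map $x\mapsto b_x$ is pointwise continuous and has a continuous norm, so it is continuous in $\cG$.
\end{proof}

This is P\"oppe's product rule for Hankel operators \cite{P}, see also \cite{BM,KLD}. The rules for $K$ and $L$ also appear in \cite{K}.

\subsection{The closed system}

\begin{result}[Three equations]\label{res:closed}
Wherever $I-K_s$ is invertible,
\begin{equation}\label{closed}
(\partial_s-\partial_t)\,q=-u\sigma'q,\qquad (\partial_s-\partial_t-\partial_v)\,u=-u\sigma'u,\qquad \partial_su=-qq^\intercal .
\end{equation}
\end{result}

\begin{proof}
From $R'=RK'R$ and \eqref{ruleK},
\[
R'=-\int Ra_{s+r}\otimes Ra_{s+r}\,\rmd\sigma(r),\qquad (Rk)'=R(k'+K'Rk)=-\int q(r)\,Ra_{s+r}\,\rmd\sigma(r).
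\]
Apart from $R$ and $k$, everything in \eqref{def} is a function of $s+t$ or of $s+v$. The first two left-hand sides in \eqref{closed} are therefore $\ip{a_{s+t}}{(Rk)'}$ and $\ip{a_{s+t}}{R'a_{s+v}}$. This gives the first two equations.

For the third, use the other resolvent $S=(I-L)^{-1}=I+A_sRA_s^*$. As $R=I+A_s^*SA_s$ and $RA_s^*=A_s^*S$,
\[
u(t,v)=\ip{a_{s+t}}{a_{s+v}}+\ip{g_t}{Sg_v},\qquad q(t)=A(s+t)+\ip{g_t}{Sb_s}.
\]
Differentiate with \eqref{ruleL} and $S'=SL'S=-Sb_s\otimes Sb_s$. The four terms form a product:
\[
\partial_su(t,v)=-\big(A(s+t)+\ip{g_t}{Sb_s}\big)\big(A(s+v)+\ip{g_v}{Sb_s}\big)=-q(t)q(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $x\mapsto a_x$ is smooth in $\cH$, so $q_p=\partial_t^pq$ and $u_p=\partial_t^pu$. By the inner-product expressions just found, $u\sigma'q$ and $u\sigma'u$ may be differentiated in $t$ and $v$ under the integral sign. Applying $\partial_t^p$ to the first and third equations of \eqref{closed} gives \eqref{hier}.

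Subtracting the second equation from the third gives
\begin{equation}\label{ric}
(\partial_t+\partial_v)\,u=u\sigma'u-qq^\intercal .
\end{equation}
Apply $\sum_{j=0}^n(-1)^j\partial_t^{n-j}\partial_v^j$. The left side becomes $(\partial_t^{n+1}+(-1)^n\partial_v^{n+1})u$, and since $u$ is symmetric this is \eqref{cons}.

Finally, we use Sylvester's identity $\Det(I-K)=\Det(I-L)$ and Jacobi's formula $\partial_s\log\Det(I-T)=-\Tr((I-T)^{-1}T')$, valid for $T$ differentiable in trace norm. For $T=K$ it gives $\Tr(\sigma'u)$. For $T=L$ it gives $\ip{b_s}{Sb_s}=\|b_s\|^2+\ip{k}{Rk}=\bra{\delta}KR\ket{\delta}$. The second derivative follows by integrating $\partial_su(r,r)=-q(r)^2$ against $\rmd\sigma(r)$. This integral converges locally uniformly in $s$, because $|q(r)|\leq|A(s+r)|+\|Rk\|\,\|a_{s+r}\|$.
\end{proof}

\begin{remark}[Earlier forms of the three equations]
The third equation is a form of the Bellman-Krein formula for a resolvent with a moving endpoint \cite{Be}. For the Airy kernel, Tracy and Widom \cite{TW,TW2} obtain $u_0'=-q_0^2$ in that way, and use a commutator with $D$ for the equation on $q_0$. In \cite{K} the roles are reversed. We have kept the easy half of each derivation. For $\sigma=\Theta$ and $v=0$, the first and third equations are the classical ones for the Marchenko kernel \cite{AKNS}. Equation~\eqref{ric} is the lowest conserved quantity, which for the Airy function goes back to \cite{TW,ACQ}.
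\end{remark}

\section{Application to the Zakharov-Shabat system}\label{sec:ZS}

We now take $\sigma=\Theta$, so that $\cG=\cH$, $b_s=a_s$ and $K_s=A_s^2$. Condition \eqref{H} then says only that $A_s$ is Hilbert-Schmidt. We write $u(t)=u(t,0)$, and in this section $q_p,u_p$ denote the numbers $\partial_t^pq(0),\partial_t^pu(0)$. As in \cite{Bo}, we make explicit the integrability behind the reflection coefficient and the expansion at infinity: for some $N\geq1$,
\[
A,A^{(1)},\dots,A^{(N)}\in\LL^1(\R).
\]

\begin{definition}[Riemann-Hilbert problem]\label{RHP}
Let $\hat f(z)=\int_\R e^{-\I zt}f(t)\,\rmd t$, $r=-\I\hat A$ and $\rho(z)=r(z)e^{\I sz}$. Find a $2\times2$ matrix $\X$, analytic on $\C\setminus\R$ and continuous up to $\R$ from above ($+$) and below ($-$), such that $\X(z)\to\mathbb I$ as $z\to\infty$ and
\[
\X_+=\X_-\begin{bmatrix}1-|\rho|^2&-\bar\rho\\ \rho&1\end{bmatrix}\qquad\text{on }\R .
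\]
\end{definition}

For $f\in\LL^1(\R)$, define the half-line transform
\[
\tilde f(z)=\int_0^\infty e^{-\I zt}f(t)\,\rmd t\quad(\Im z<0),\qquad \tilde f(z)=-\int_{-\infty}^0e^{-\I zt}f(t)\,\rmd t\quad(\Im z>0).
\]
It is analytic, continuous up to $\R$ from each side, and tends to $0$ at infinity by the Riemann-Lebesgue lemma. It satisfies
\begin{equation}\label{tilde}
\tilde f_--\tilde f_+=\hat f,\qquad\text{and}\qquad \widetilde{\partial_tf}=\I z\tilde f-f(0)\quad\text{if }\partial_tf\in\LL^1(\R).
\end{equation}

\begin{theorem}[Explicit solution, \cite{K}]\label{thm:ZS}
If $I-K_s$ is invertible, the unique solution of the problem in Definition~\ref{RHP} is
\begin{equation}\label{X}
\X(z)=\begin{bmatrix}1+\tilde u(z)&-\I\tilde q(-z)\\ \I\tilde q(z)&1+\tilde u(-z)\end{bmatrix}.
\end{equation}
With $\sigma_3=\operatorname{diag}(1,-1)$, it satisfies
\begin{gather}
\X(z)=\mathbb I+\sum_{p=0}^{N-1}\frac1{z^{p+1}}\begin{bmatrix}(-\I)^{p+1}u_p&\I^pq_p\\(-\I)^pq_p&\I^{p+1}u_p\end{bmatrix}+o(|z|^{-N}),\qquad z\to\infty,\label{laurent}\\
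\partial_s\X=\frac{\I z}{2}[\X,\sigma_3]+\I\begin{bmatrix}0&q_0\\-q_0&0\end{bmatrix}\X.\label{ZS}
\end{gather}
\end{theorem}

Formula \eqref{X} is that of \cite[Section 5]{K}, where $\tilde f(z)$ is written $-\bra{\delta}(D-\I z)^{-1}f$, and $q,u$ are written $A_sR\ket{\delta}$, $A_s^2R\ket{\delta}$.

\begin{proof}
The restrictions of $q$ and $u$ to $\R_+$ are $Ra_s$ and $Rk$. So \eqref{def} reads, for all real $t$,
\begin{equation}\label{march}
q(t)=A(s+t)+\int_0^\infty A(s+t+y)u(y)\,\rmd y,\qquad u(t)=\int_0^\infty A(s+t+y)q(y)\,\rmd y .
\end{equation}

\emph{Integrability.} On $\LL^1(\R_+)$ the operator $A_s$ has norm at most $\|a_s\|_{\LL^1}$. It is compact there, since sums of exponentials are dense and give operators of finite rank. It also maps $\LL^1(\R_+)$ into $\LL^2(\R_+)$. Thus $I-A_s^2$ is injective on $\LL^1(\R_+)$, hence invertible, and $Ra_s\in\LL^1(\R_+)$. By \eqref{march}, the functions $u,q$ and their first $N$ derivatives in $t$ lie in $\LL^1(\R)$. Since $s\mapsto A(s+\cdot)$ is $C^1$ with values in $\LL^1(\R)$, so are $u$ and $q$. In particular $\X$ is analytic, continuous up to $\R$ and tends to $\mathbb I$.

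\emph{Jump.} The Fourier transform of \eqref{march} is
\[
\hat q(z)=\I\rho(z)\big(1+\tilde u_-(-z)\big),\qquad \hat u(z)=\I\rho(z)\,\tilde q_-(-z).
\]
Let $C_1,C_2$ be the columns of $\X$. By \eqref{tilde} and $\rho(-z)=-\bar\rho(z)$, these identities at $z$ and at $-z$ say
\[
C_{1,+}-C_{1,-}=\rho\,C_{2,+},\qquad C_{2,+}-C_{2,-}=-\bar\rho\,C_{1,-}.
\]
Together they are the jump condition.

\emph{Uniqueness.} The jump matrix has determinant $1$, so $\det\X$ is entire and equals $1$ by Liouville's theorem. For any other solution $\mathbf Y$, the matrix $\mathbf Y\X^{-1}$ is entire and tends to $\mathbb I$, so it equals $\mathbb I$.

\emph{Expansion and differential equation.} Iterating \eqref{tilde} gives $\tilde f(z)=\sum_{p<N}f^{(p)}(0)(\I z)^{-p-1}+o(|z|^{-N})$ for $f=q,u$, which is \eqref{laurent}. The transforms of the first and third equations of \eqref{closed}, at $v=0$, are
\[
\partial_s\tilde q=\I z\tilde q-q_0(1+\tilde u),\qquad \partial_s\tilde u=-q_0\tilde q .
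\]
Taken at $z$ and at $-z$, these are the four entries of \eqref{ZS}.
\end{proof}

For $t>0$, \eqref{march} is the Marchenko system, whose Fourier equivalence with a Riemann-Hilbert problem is classical \cite{AKNS,FT}. It replaces the route of \cite{K}, which imports the first Laurent coefficient from \cite{BB}, finds the others by induction, sums the series formally and then verifies the result. A rigorous version of Theorem~\ref{thm:ZS} was given earlier in \cite{Bo}, under an additional integrability hypothesis.

\section{Outlook and conclusion}

Both theorems concern one pair of functions $q,u$ of a free variable $t$. Their Taylor coefficients form the hierarchy, and their half-line Fourier transforms solve the Riemann-Hilbert problem. The two families of conserved quantities are the single identity \eqref{ric}, combined with the divisibility of $x^{n+1}+(-1)^ny^{n+1}$ by $x+y$.

We have not revisited the Pfaffian identities of \cite{K}, nor its model-dependent closure relation for higher Airy functions. It would be interesting to know whether \eqref{closed} also shortens the derivation of the integro-differential Painlev\'e II hierarchy in \cite{BCT}.

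\appendix
\section{Additional lemma: existence of the resolvent}\label{app}

In the homogeneous case, \cite{K} deduces the invertibility of $I-K_s$ from analyticity of $A$ and the orthogonality relation $\int_\R A(x+t)A(t+y)\,\rmd t=\delta(x-y)$. That relation means $\int_\R(A_sf)(t)^2\,\rmd t=\|f\|^2$, and so gives $K_s\leq I$ for all $s$ because $\sigma\leq1$. This bound alone suffices, for every weight. The argument by translates is in the spirit of Amrein and Berthier \cite{AB}.

\begin{lemma}
If $K_s\leq I$ for all $s$, then $I-K_s$ is invertible for all $s$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, $K_sf=f$ for some $s$ and some $f\neq0$. Extend $f$ by zero and put $f_\epsilon=f(\cdot-\epsilon)$ for $0\leq\epsilon\leq1$. Since $\sigma$ is non-decreasing,
\[
\ip{f_\epsilon}{K_{s-1}f_\epsilon}=\int_\R\sigma(t+1-\epsilon)\,(A_sf)(t)^2\,\rmd t\geq\ip{f}{K_sf}=\|f_\epsilon\|^2 .
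\]
As $K_{s-1}\leq I$, every $f_\epsilon$ is fixed by $K_{s-1}$. These functions are linearly independent, because their supports have distinct left endpoints. This contradicts the compactness of $K_{s-1}$.
\end{proof}

\end{document}
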